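\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\im}{Im}

\title[Lebesgue decomposition of the high temperature convolution]
{Lebesgue decomposition of the high temperature convolution via Dirichlet means and variances}
\author{Claude}
\date{Autonomous unpublished manuscript}

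\begin{document}

\begin{abstract}
We solve the regularity problem for the high temperature convolution $\boxplus_\gamma$, which interpolates between the classical and the free convolution. For every $\gamma>0$ and any two nondegenerate probability measures with finite logarithmic moment we find the atoms and the support of their convolution, and we prove that its continuous part is equivalent to Lebesgue measure on that support. In particular, there is no singular continuous part. We also give a Sobolev estimate for the density with an optimal exponent.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Bercovici and Voiculescu \cite{BV98} discovered that free convolution regularizes probability measures much more strongly than classical convolution does. They proved that $\mu\boxplus\nu$ has an atom at $w$ exactly when $w=a+b$ with $\mu(\{a\})+\nu(\{b\})>1$. Ten years later Belinschi \cite{Be} completed the Lebesgue decomposition by showing that, unless one of the factors is a point mass, $\mu\boxplus\nu$ has no singular continuous part. Both statements fail for the classical convolution, and both proofs rest on analytic subordination.

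The two convolutions are the ends of a one-parameter family. It was found by Mergny and Potters \cite{MP} and by Benaych-Georges, Cuenca and Gorin \cite{BCG}, who studied sums of $N\times N$ matrices with Dyson index $\beta$ in the regime $N\beta/2\to\gamma$. The resulting operation $\boxplus_\gamma$ becomes the classical convolution as $\gamma\to0$ and the free convolution as $\gamma\to\infty$. It was conjectured in these papers that $\mu\boxplus_\gamma\nu$ is always a probability measure, and Mergny \cite{Me} has recently proved this. An older relative of his result, for measures on the circle, is Ruscheweyh's theorem on Hadamard products of prestarlike functions \cite{Ru}.

This leaves the question of what kind of measure $\mu\boxplus_\gamma\nu$ is. As far as we know, it has been answered only in explicit examples, such as the Bernoulli laws treated in \cite{MP}. Since the two ends of the family behave in opposite ways, one could expect the answer to change with $\gamma$.

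We answer the question in general, and it turns out that the measure class does not depend on $\gamma\in(0,\infty)$. If neither factor is a point mass, then $\mu\boxplus_\gamma\nu$ has the same atoms as the free convolution, and the rest of it is equivalent to Lebesgue measure on the set
\[
S=(\supp\mu+\conv\supp\nu)\cap(\conv\supp\mu+\supp\nu),
\]
where $\conv$ denotes the convex hull. The parameter $\gamma$ governs the smoothness of the density. For instance, if $\mu$ and $\nu$ have no atoms, then the density has $s$ derivatives in $L^1_{\rm loc}$ for every $s<\gamma$, however singular $\mu$ and $\nu$ may be.

The paper is organized as follows. Section \ref{Sec:Back} recalls what we need about Dirichlet processes and gives the definition of $\boxplus_\gamma$.

In Section \ref{Sec:Kernel} we prove a kernel identity for the mean and the variance of a Dirichlet process. It expresses the Poisson integral of $\mu\boxplus_\gamma\nu$, up to a positive factor, as the expectation of an elementary positive function. The idea of multiplying two copies of a transform in order to expose positivity is familiar from Bondesson's work on generalized gamma convolutions \cite{Bo}. The joint law of the mean and the variance is a classical object in Bayesian statistics, see \cite{DF}.

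In Section \ref{Sec:Smooth} we compute the atoms and prove the Sobolev estimate. We show that its exponent cannot be increased, and we deduce that densities converge in the central limit theorem.

Section \ref{Sec:Support} relates the positivity of the density to the interlacing of the two supports. Together with the results of Section \ref{Sec:Smooth} this gives our main result, Theorem \ref{Th:Main}.

\section{Dirichlet Processes and the High Temperature Convolution}\label{Sec:Back}

This section fixes the notation and states the known results that we use. Throughout, $\gamma>0$ is fixed, $\HH$ is the open upper half-plane, and powers and logarithms of points of $\HH$ have their principal values. We denote by $\cP$ the set of probability measures on $\R$ which integrate $\log(1+|x|)$. The constants implied in $\lesssim$ and $\asymp$ may depend on $\gamma$, on the measures and on other fixed data, but not on the running variables.

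\subsection{Dirichlet processes}
Let $\tau$ be a positive multiple of a measure in $\cP$. The Dirichlet process with parameter $\tau$ is the random probability measure $D$ such that, for every finite Borel partition $\R=L_1\sqcup\dots\sqcup L_n$, the vector $(D(L_i))_i$ has the Dirichlet distribution with parameters $(\tau(L_i))_i$, see \cite{Fe}. We need three standard properties. The first is a case of the criterion of Feigin and Tweedie \cite{FT}, and the other two follow from the definition.
\begin{enumerate}
\item[(D1)] Almost surely $\int x^2\,D(dx)<\infty$.
\item[(D2)] The image of $D$ under a Borel map $T$ is a Dirichlet process with parameter $T_*\tau$.
\item[(D3)] If $\tau(L)>0$ and $\tau(L^c)>0$, then $D=BD_L+(1-B)D_{L^c}$, where $B$, $D_L$, $D_{L^c}$ are independent, $B$ has the law ${\rm Beta}(\tau(L),\tau(L^c))$, and $D_L$, $D_{L^c}$ are Dirichlet processes with parameters $\tau|_L$, $\tau|_{L^c}$.
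\end{enumerate}

\begin{lemma}\label{Lem:Small}
Let $a\in\supp\tau$ and $V=\int(x-a)^2D(dx)$. Then $\PP(V\le\delta)>0$ for all $\delta>0$. If $0<\tau(\{a\})<\tau(\R)$, then $\PP(V\le\delta)\gtrsim\delta^{\tau(\R\setminus\{a\})}$ for $0<\delta\le1$.
\end{lemma}

\begin{proof}
Let $L=\{x:(x-a)^2>\delta/2\}$. If $\tau(L)=0$, then $V\le\delta/2$. Otherwise (D3) gives $V\le\delta/2+BV_L$, where $V_L=\int(x-a)^2D_L(dx)$ is finite and independent of $B$. This proves the first claim.

For the second claim take $L=\R\setminus\{a\}$, so that $V=BV_L$. Choose $K\ge1$ with $\PP(V_L\le K)\ge\frac12$. Then $\PP(V\le\delta)\ge\frac12\PP(B\le\delta/K)\gtrsim\delta^{\tau(L)}$.
\end{proof}

\subsection{Markov--Krein identities}
For $\mu\in\cP$ and $z=w+iy\in\HH$ put
\[
\Phi_\mu(z)=\exp\Big(-\gamma\int\log(z-x)\,\mu(dx)\Big),\qquad
G_\mu(z)=\int\frac{\mu(dx)}{z-x}=-\frac{\Phi'_\mu(z)}{\gamma\,\Phi_\mu(z)}.
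\]
Let $\mu_y(w)=-\frac1\pi\im G_\mu(w+iy)$ be the Poisson integral of $\mu$. The function $|\Phi_\mu|$ is bounded away from zero on bounded subsets of $\HH$, and
\begin{equation}\label{eq:Basic}
\partial_y|\Phi_\mu(z)|^2=-2\pi\gamma\,|\Phi_\mu(z)|^2\mu_y(w),\qquad
\lim_{y\to0}\frac{\log|\Phi_\mu(w+iy)|}{\log(1/y)}=\gamma\,\mu(\{w\}).
\end{equation}
The second formula follows by dominated convergence.

Let $m$ and $\sigma$ be the mean and the standard deviation of a Dirichlet process $D$ with parameter $\gamma\mu$. The Markov--Krein, or Cifarelli--Regazzini, identities \cite{CR,LR} state that
\begin{equation}\label{eq:MK}
\E\,(z-m)^{-\gamma}=\Phi_\mu(z),\qquad
\E\Big(1+\int f\,dD\Big)^{-\gamma}=\exp\Big(-\gamma\int\log(1+f)\,d\mu\Big)
\end{equation}
for $z\in\HH$ and for $f\ge0$ with $\log(1+f)\in L^1(\mu)$. The choice $f(x)=(w-x)^2/y^2$ gives
\begin{equation}\label{eq:MK2}
|\Phi_\mu(z)|^2=\E\big(|z-m|^2+\sigma^2\big)^{-\gamma}.
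\end{equation}

\subsection{The convolution}
Let $\nu\in\cP$ be a second measure. Let $D'$ be a Dirichlet process with parameter $\gamma\nu$, independent of $D$, with mean $m'$ and standard deviation $\sigma'$.

\begin{theorem}[Mergny \cite{Me}]\label{Th:Mergny}
For all $\mu,\nu\in\cP$ there is a measure $\rho\in\cP$ such that
\begin{equation}\label{eq:Def}
\Phi_\rho(z)=\E\,(z-m-m')^{-\gamma},\qquad z\in\HH.
\end{equation}
\end{theorem}

This measure is unique, because $\Phi_\rho$ determines $G_\rho$.

\begin{definition}
The measure $\rho$ in \eqref{eq:Def} is the high temperature convolution $\mu\boxplus_\gamma\nu$.
\end{definition}

The letters $\mu,\nu,\rho,m,\sigma,m',\sigma'$ keep this meaning in the rest of the paper. The next lemma allows us to pass from compact supports to arbitrary ones.

\begin{lemma}\label{Lem:Trunc}
There are compactly supported probability measures $\mu^{(n)}$, $\nu^{(n)}$, with supports inside $\supp\mu$ and $\supp\nu$, whose Dirichlet processes can be chosen so that their means and standard deviations converge almost surely to $m,\sigma,m',\sigma'$. For $\rho^{(n)}=\mu^{(n)}\boxplus_\gamma\nu^{(n)}$ we have $\Phi_{\rho^{(n)}}\to\Phi_\rho$ locally uniformly on $\HH$, and $\rho^{(n)}\to\rho$ weakly.
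\end{lemma}

\begin{proof}
Fix $x_0\in\supp\mu$. Let $T_n$ be the identity on $[-n,n]$ and equal to $x_0$ elsewhere. Apply $T_n$ to $\mu$ and $D$, and treat $\nu$ and $D'$ in the same way. The first claim follows from (D1) and (D2). Bounded convergence in \eqref{eq:Def} gives the second claim. Hence $G_{\rho^{(n)}}\to G_\rho$ on $\HH$, which gives the third.
\end{proof}

\section{The Kernel Identity}\label{Sec:Kernel}

In this section we find the analogue of \eqref{eq:MK2} for $\rho$ in terms of $(m,\sigma)$ and $(m',\sigma')$.

To a formal series $F(s,t)=\sum c_{jk}s^jt^k$ we assign the formal series
\[
\mathcal{B}F=\sum c_{jk}\,\partial_z^j\partial_{\bar z}^k|z|^{-2\gamma}
=|z|^{-2\gamma}\sum c_{jk}(-1)^{j+k}(\gamma)_j(\gamma)_k\,z^{-j}\bar z^{-k},
\]
where $(\gamma)_j=\gamma(\gamma+1)\cdots(\gamma+j-1)$. The map $\mathcal B$ is injective, and by Taylor's formula
\begin{equation}\label{eq:Borel}
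\mathcal{B}\big(e^{-x(s+t)}(st)^n\big)=(\gamma)_n^2\,|z-x|^{-2\gamma-2n},\qquad x\in\R.
\end{equation}
When $\mu$ and $\nu$ have compact supports, all the series in $z^{-1},\bar z^{-1}$ below converge absolutely and uniformly for large $|z|$. Their coefficients are determined by their sums on that part of $\HH$.

\begin{lemma}\label{Lem:Kernel}
Let $\mu$ have compact support, $F_\mu(s)=\E\,e^{-sm}$ and $J(x)=\sum_{n\ge0}\frac{(-x)^n}{n!\,(\gamma)_n}$. Then
\begin{equation}\label{eq:Kernel}
F_\mu(s)F_\mu(t)=\E\big[e^{-m(s+t)}J(\sigma^2st)\big].
\end{equation}
\end{lemma}

\begin{proof}
By the first identity in \eqref{eq:MK}, the map $\mathcal B$ sends the left side to $|\Phi_\mu(z)|^2$. By \eqref{eq:Borel} and the binomial theorem, it sends the right side to $\E(|z-m|^2+\sigma^2)^{-\gamma}$. The two images coincide by \eqref{eq:MK2}.
\end{proof}

For $z=w+iy\in\HH$ introduce the random variables
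\begin{gather*}
R=|z-m-m'|^2+\sigma^2+\sigma'^2,\qquad
d_\pm=\sqrt{y^2+(w-m-m')^2+(\sigma\pm\sigma')^2},\\
\Delta=d_+d_-=\sqrt{R^2-4\sigma^2\sigma'^2},\\
h=\frac1\Delta\Big(\frac{R+\Delta}2\Big)^{1-\gamma},\qquad
k=-\frac{\partial h}{\partial R}=\frac{R+(\gamma-1)\Delta}{\Delta^3}\Big(\frac{R+\Delta}2\Big)^{1-\gamma}.
\end{gather*}
The derivative is taken at fixed $\sigma,\sigma'$. The classical evaluation \cite[15.4.18]{DLMF}
\[
{}_2F_1\big(\tfrac\gamma2,\tfrac{\gamma+1}2;\gamma;x\big)=(1-x)^{-1/2}\Big(\frac{1+\sqrt{1-x}}2\Big)^{1-\gamma}
\]
shows that
\begin{equation}\label{eq:Series}
h=\sum_{n\ge0}\frac{(\gamma)_{2n}}{n!\,(\gamma)_n}(\sigma\sigma')^{2n}R^{-\gamma-2n}\ \ge\ R^{-\gamma}.
\end{equation}
Since $0<\Delta\le R$ and $\frac12d_+^2\le R\le d_+^2$, we also have
\begin{equation}\label{eq:Size}
k\asymp d_+^{\,1-2\gamma}\,d_-^{-3},
\end{equation}
with constants which depend only on $\gamma$.

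\begin{theorem}\label{Th:Formula}
If $\mu$ and $\nu$ have compact supports, then for all $z=w+iy\in\HH$
\begin{equation}\label{eq:Formula}
|\Phi_\rho(z)|^2=\E\,h,\qquad \pi\gamma\,|\Phi_\rho(z)|^2\rho_y(w)=y\,\E\,k.
\end{equation}
For arbitrary $\mu,\nu\in\cP$ both relations hold with $\ge$ in place of $=$.
\end{theorem}

\begin{proof}
Let the supports be compact and let $|z|$ be large. By \eqref{eq:Def}, the function $|\Phi_\rho|^2$ is the image of $F_\mu(s)F_\mu(t)F_\nu(s)F_\nu(t)$ under $\mathcal B$. Put $X=|z-m-m'|^2$. Lemma \ref{Lem:Kernel} and \eqref{eq:Borel} give
\begin{equation}\label{eq:Double}
|\Phi_\rho(z)|^2=\E\sum_{a,b\ge0}\frac{(\gamma)_{a+b}^2}{a!\,b!\,(\gamma)_a(\gamma)_b}\,(-\sigma^2)^a(-\sigma'^2)^bX^{-\gamma-a-b}.
\end{equation}
Now substitute $R=X+\sigma^2+\sigma'^2$ in \eqref{eq:Series} and expand. By the Chu--Vandermonde sum, the coefficient of $(-\sigma^2)^a(-\sigma'^2)^bX^{-\gamma-a-b}$ is
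\[
\sum_{n=0}^{\min(a,b)}\frac{(\gamma)_{a+b}}{n!\,(\gamma)_n(a-n)!\,(b-n)!}
=\frac{(\gamma)_{a+b}}{a!\,b!}\,{}_2F_1(-a,-b;\gamma;1)
=\frac{(\gamma)_{a+b}^2}{a!\,b!\,(\gamma)_a(\gamma)_b}.
\]
This agrees with \eqref{eq:Double}, so $|\Phi_\rho|^2=\E\,h$ for large $|z|$.

For $y>0$ the function $h$ is real analytic in all of its variables, and $(m,\sigma,m',\sigma')$ ranges over a compact set. Hence $\E\,h$ is real analytic on $\HH$, and the first identity holds everywhere. Differentiating it in $y$ and using \eqref{eq:Basic}, we get the second one.

For arbitrary measures apply \eqref{eq:Formula} to the approximations from Lemma \ref{Lem:Trunc}. The left sides converge. Since $h$ and $k$ are positive and continuous, Fatou's lemma gives the two inequalities.
\end{proof}

\noindent\textbf{Remark.} The function $y\,d_-^{-3}$ is a multiple of the Poisson kernel of a three-dimensional half-space. So for small $y$ the second formula in \eqref{eq:Formula} is sensitive to the event that the points $(m,\sigma)$ and $(w-m',\sigma')$ of the plane are close. This is how we shall use it in Section \ref{Sec:Support}.

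\section{Atoms and Smoothness}\label{Sec:Smooth}

From now on neither $\mu$ nor $\nu$ is a point mass. The local behavior of $\rho$ is governed by the function
\[
\theta(w)=\max_{a+b=w}\big(\mu(\{a\})+\nu(\{b\})\big).
\]
The set $\{w:\theta(w)\ge1\}$ is finite. Indeed, let $\alpha<1$ bound the masses of all atoms of $\mu$ and $\nu$. If $\mu(\{a\})+\nu(\{b\})\ge1$, then both masses are at least $1-\alpha$, and there are only finitely many such atoms.

Theorem \ref{Th:Formula} will provide our lower bounds. For the upper bounds we need three lemmas. Put $g_\mu(z)=\int|z-x|^{-1}\mu(dx)$.

\begin{lemma}\label{Lem:G}
For $z=x+iy\in\HH$, an integer $N\ge0$ and $p>1$ we have
\[
|\Phi_\mu(z)|\le g_\mu(z)^\gamma,\qquad
|\Phi_\mu^{(N+1)}(z)|\lesssim y^{-N}|\Phi_\mu(z)|\,g_\mu(z),\qquad
\int_\R g_\mu(x+iy)^p\,dx\lesssim y^{1-p}.
\]
\end{lemma}

\begin{proof}
The first and the third bounds follow from Jensen's inequality. The second one holds because $|(\log\Phi_\mu)^{(j)}|\lesssim y^{1-j}g_\mu$ for $j\ge1$ and $g_\mu\le1/y$.
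\end{proof}

\begin{lemma}\label{Lem:Theta}
Let $\Theta(z)=\E(z-m-m')^{-2\gamma-1}$. There are constants $c_1,c_2$, depending only on $\gamma$, such that for all $N\ge0$
\begin{align}
\Theta^{(N)}(w+2iy)&=c_1\int_\R\Phi_\mu^{(N+1)}(x+iy)\,\Phi_\nu'(w-x+iy)\,dx,\label{eq:Conv}\\
\Phi_\rho^{(N)}(z)&=c_2\int_0^\infty\Theta^{(N)}(z+it)\,t^\gamma\,dt.\label{eq:Frac}
\end{align}
\end{lemma}

\begin{proof}
For $z\in\HH$ and $p>0$ we have
\begin{equation}\label{eq:Fourier}
z^{-p}=\frac{e^{-i\pi p/2}}{\Gamma(p)}\int_0^\infty e^{iz\xi}\,\xi^{p-1}d\xi.
\end{equation}
Hence the convolution of the integrable function $x\mapsto(x+iy)^{-\gamma-1}$ with itself is a nonzero constant multiple of $(w+2iy)^{-2\gamma-1}$. Shift the two factors by $m$ and $m'$ and take expectations. By \eqref{eq:MK} this gives \eqref{eq:Conv} for $N=0$.

Similarly, by the beta integral, $\int_0^\infty(z+it)^{-2\gamma-1}t^\gamma dt$ is a nonzero constant multiple of $z^{-\gamma}$. This gives \eqref{eq:Frac} for $N=0$. The general case follows by differentiation.
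\end{proof}

\begin{lemma}\label{Lem:Local}
Fix $w_0\in\R$ and $0<\eps\le1$, and let $\theta=\theta(w_0)$. There is a bounded open interval $I\ni w_0$ such that
\begin{align}
|\Theta(w+iy)|&\lesssim y^{-\gamma\theta-\eps-1},&& w\in I,\quad 0<y\le2,\label{eq:Sup}\\
\int_I|\Theta^{(N)}(w+iy)|\,dw&\lesssim y^{-\gamma\theta-\eps-N},&& N\ge0,\quad y>0.\label{eq:L1}
\end{align}
\end{lemma}

\begin{proof}
Let $\eta=\min(\gamma,\eps/3)$. Consider the sum of $\mu$ and the image of $\nu$ under $b\mapsto w_0-b$. The atoms of this finite measure have mass at most $\theta$. So there is $\delta\in(0,1)$ such that it gives mass at most $\theta+\eta/\gamma$ to every closed interval of length $4\delta$. Put $I=(w_0-\delta,w_0+\delta)$. Then
\[
\mu([x-\delta,x+\delta])+\nu([w-x-\delta,w-x+\delta])\le\theta+\eta/\gamma,\qquad x\in\R,\quad w\in I.
\]

Let $y\le1$. Directly from the definition, $|\Phi_\mu(x+iy)|\le\delta^{-\gamma}y^{-\gamma\mu([x-\delta,x+\delta])}$, and the same holds for $\nu$. Below, functions with the subscript $\mu$ are evaluated at $x+iy$, and those with the subscript $\nu$ at $w-x+iy$, where $w\in I$. We obtain
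\[
|\Phi_\mu\Phi_\nu|\lesssim y^{-\gamma\theta-\eta}.
\]
By Lemma \ref{Lem:G}, the integrand in \eqref{eq:Conv} is $\lesssim y^{-N}|\Phi_\mu\Phi_\nu|\,g_\mu g_\nu$. The same lemma and the Cauchy--Schwarz inequality give $\int g_\mu g_\nu\,dx\lesssim1/y$. This proves \eqref{eq:Sup}.

Next, the first bound of Lemma \ref{Lem:G} gives
\[
|\Phi_\mu\Phi_\nu|\,g_\mu g_\nu\le|\Phi_\mu\Phi_\nu|^{1-\eta/\gamma}(g_\mu g_\nu)^{1+\eta}\lesssim y^{-\gamma\theta-\eta}(g_\mu g_\nu)^{1+\eta},
\]
and the third bound gives $\iint(g_\mu g_\nu)^{1+\eta}dx\,dw\lesssim y^{-2\eta}$. This proves \eqref{eq:L1} for $y\le2$. For larger $y$ it follows from the trivial estimate $|\Theta^{(N)}(w+iy)|\lesssim y^{-2\gamma-1-N}$.
\end{proof}

\subsection{Atoms}

\begin{theorem}\label{Th:Atoms}
For every $w_0\in\R$ we have $\rho(\{w_0\})=\max(0,\theta(w_0)-1)$. If $\theta(w_0)<1$, then $|\Phi_\rho(w+iy)|\asymp1$ for $w$ near $w_0$ and $0<y\le1$.
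\end{theorem}

\begin{proof}
Let $\theta=\theta(w_0)$. In \eqref{eq:Frac} use \eqref{eq:Sup} for $t\le1$ and the trivial estimate for $t>1$. This gives
\begin{equation}\label{eq:Upper}
|\Phi_\rho(w+iy)|\lesssim1+\int_0^1(y+t)^{-\gamma\theta-\eps-1}\,t^\gamma\,dt,\qquad w\in I,\quad y\le1.
\end{equation}
If $\theta<1$, choose $\eps<\gamma(1-\theta)$. Then the right side is bounded. This proves the second claim, and \eqref{eq:Basic} shows that there is no atom at $w_0$. If $\theta\ge1$, the right side is $\lesssim y^{-\gamma(\theta-1)-\eps}$. As $\eps$ is arbitrary, \eqref{eq:Basic} gives $\rho(\{w_0\})\le\theta-1$.

It remains to prove the opposite inequality when $\theta>1$. Write $w_0=a+b$ with $\mu(\{a\})+\nu(\{b\})=\theta$. Both masses lie in $(0,1)$. By Lemma \ref{Lem:Small} and independence, the event
\[
(m-a)^2+\sigma^2\le y^2,\qquad (m'-b)^2+\sigma'^2\le y^2
\]
has probability $\gtrsim y^{2\gamma(2-\theta)}$. On this event $R\le5y^2$ at $z=w_0+iy$. Theorem \ref{Th:Formula} and \eqref{eq:Series} now give
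\[
|\Phi_\rho(w_0+iy)|^2\ge\E\,R^{-\gamma}\gtrsim y^{-2\gamma(\theta-1)}.
\]
Hence $\rho(\{w_0\})\ge\theta-1$ by \eqref{eq:Basic}.
\end{proof}

\subsection{Sobolev regularity of the density}
We write $W^{s,1}(I)$ for the Sobolev--Slobodeckij space of order $s\ge0$ based on $L^1(I)$.

\begin{theorem}\label{Th:Sobolev}
Suppose that $\theta(w_0)<1$ and $0\le s<\gamma(1-\theta(w_0))$. Then on some open interval $I\ni w_0$ the measure $\rho$ is absolutely continuous, and its density belongs to $W^{s,1}(I)$.
\end{theorem}

\begin{proof}
Let $\theta=\theta(w_0)$ and choose $\eps\in(0,1]$ so that $s_0=\gamma(1-\theta)-\eps>s$. Let $I$ be given by Lemma \ref{Lem:Local}. All norms are taken over $I$, and $0<y\le1$. For an integer $N>\gamma+1$, formulas \eqref{eq:Frac} and \eqref{eq:L1} give
\begin{equation}\label{eq:PhiN}
\|\Phi_\rho^{(N)}(\cdot+iy)\|_1\lesssim\int_0^\infty(y+t)^{-\gamma\theta-\eps-N}\,t^\gamma\,dt\lesssim y^{s_0+1-N}.
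\end{equation}

We transfer this estimate to the logarithm. The function $f=\Phi_\rho(\cdot+iy)$ satisfies $|f|\asymp1$ on $I$ by \eqref{eq:Upper}. The derivative $(\log f)^{(N)}$ is a linear combination of the terms $f^{-r}f^{(j_1)}\cdots f^{(j_r)}$ with $j_i\ge1$ and $\sum j_i=N$. We estimate each of them by H\"older's inequality with exponents $N/j_i$ and the Gagliardo--Nirenberg inequality \cite{Ni}
\[
\|f^{(j)}\|_{N/j}\lesssim\|f\|_\infty^{1-j/N}\,\|f^{(N)}\|_1^{j/N}+\|f\|_\infty.
\]
The result is $\|(\log f)^{(N)}\|_1\lesssim1+\|f^{(N)}\|_1$. Since $G_\rho=-(\log\Phi_\rho)'/\gamma$, it follows from \eqref{eq:PhiN} that
\begin{equation}\label{eq:GN}
\|G_\rho^{(n)}(\cdot+iy)\|_1\lesssim y^{s_0-n}\qquad\text{for every integer } n>\gamma.
\end{equation}

Fix such an $n$. By \eqref{eq:GN}, the norm of $G_\rho^{(n)}(\cdot+iy)$ in $W^{j,1}(I)$ is $\lesssim y^{s_0-n-j}$ for each integer $j\ge0$. By interpolation, its norm in $W^{s,1}(I)$ is $\lesssim y^{s_0-n-s}$. Taylor's formula in $y$ reads
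\[
G_\rho(w+iy)=\sum_{j<n}\frac{(iy-i)^j}{j!}\,G_\rho^{(j)}(w+i)+\frac{(-i)^n}{(n-1)!}\int_y^1(t-y)^{n-1}G_\rho^{(n)}(w+it)\,dt.
\]
The $W^{s,1}$-norm of the integrand is $\lesssim t^{s_0-s-1}$, which is integrable at $0$. Therefore $G_\rho(\cdot+iy)$ converges in $W^{s,1}(I)$ as $y\to0$, and so does $\rho_y$. On the other hand, $\rho_y(w)\,dw$ converges weakly to $\rho$. So the limit of $\rho_y$ is a density of $\rho$ on $I$.
\end{proof}

In particular, by the Sobolev embedding theorem, the density is of class $C^r$ near $w_0$ for every integer $r$ with $0\le r<\gamma(1-\theta(w_0))-1$.

\subsection{Example with two atoms at the edge}\label{Sec:Sharp}
Let us show that the exponent in Theorem \ref{Th:Sobolev} cannot be increased. Let $U$ be the uniform law on $[1,2]$, and take
\[
\mu=\alpha\delta_0+(1-\alpha)U,\qquad \nu=\alpha'\delta_0+(1-\alpha')U,\qquad \alpha,\alpha'>0,\quad \alpha+\alpha'<1.
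\]
Then $\theta=\theta(0)=\alpha+\alpha'$. By (D3), the mean $m$ is the product of a ${\rm Beta}(\gamma(1-\alpha),\gamma\alpha)$ variable and an independent variable with values in $[1,2]$. The same holds for $m'$. So on $(0,1)$ the variable $Z=m+m'$ has a density of the form $\sum_{n\ge0}c_nt^{p+n-1}$, where $p=\gamma(2-\theta)$ and $c_0>0$.

Consider $\Psi(z)=e^{i\pi\gamma}\Phi_\rho(z)=\E(Z-z)^{-\gamma}$. It is positive on the negative axis, so $\rho$ is carried by $[0,\infty)$. By \eqref{eq:Frac} and \eqref{eq:Sup} it extends continuously to the real axis near $0$, and $\Psi(0)>0$. For small $w>0$,
\[
\im\Psi(w)=\frac{\pi}{\Gamma(\gamma)}\sum_{n\ge0}\frac{c_n\,\Gamma(p+n)}{\Gamma(p+n+1-\gamma)}\,w^{p+n-\gamma}.
\]
For $\gamma<1$ this is the beta integral. The general case follows by analytic continuation in the exponent of $Z-z$, with the law of $Z$ kept fixed.

The argument of $\Psi(w)$ equals $\pi\gamma\rho([0,w])$. Hence $\rho([0,w])\asymp w^{\gamma(1-\theta)}$ as $w\to0$. But a function of class $W^{s,1}$ which vanishes on the negative axis has integral $O(w^s)$ over $[0,w]$. Thus the density of $\rho$ is not of class $W^{s,1}$ near $0$ for any $s>\gamma(1-\theta)$.

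\subsection{Convergence of densities in the central limit theorem}
In the free central limit theorem the densities converge even when the summands are discrete \cite{BV95}. Our estimates give the same phenomenon for every $\gamma>0$. Let $Z$ be a centered normal variable of variance $1/(\gamma+1)$, and let $\Phi_\infty$ be the entire function which equals $\E(z-Z)^{-\gamma}$ on $\HH$. It corresponds to the analogue of the Gaussian law for $\boxplus_\gamma$, see \cite{MP,BCG}.

\begin{corollary}
Let $\mu$ have mean $0$ and variance $1$, and let $\lambda_n$ be the $n$-th $\boxplus_\gamma$-power of $\mu$, dilated by $n^{-1/2}$. Fix an integer $r\ge0$. For large $n$ the measure $\lambda_n$ has a density of class $C^r$. These densities converge to $(\pi\gamma)^{-1}\im(\Phi_\infty'/\Phi_\infty)$ locally uniformly, together with their first $r$ derivatives.
\end{corollary}

\begin{proof}
Let $\varphi(\xi)=\E\,e^{-i\xi m}$, and let $\alpha<1$ bound the masses of the atoms of $\mu$. The proof of Lemma \ref{Lem:Local}, with $\nu$ omitted, shows that $\int_\R|\Phi_\mu'(x+iy)|\,dx\lesssim y^{-\gamma\alpha-\eps}$ for $y\le1$. By \eqref{eq:Fourier}, the Fourier transform of $\Phi'_\mu(\cdot+iy)$ at $\xi>0$ is a nonzero constant multiple of $\xi^\gamma e^{-y\xi}\varphi(\xi)$. Taking $y=1/\xi$, we get $|\varphi(\xi)|\lesssim\xi^{-\gamma(1-\alpha)+\eps}$ for $\xi\ge1$. In particular $m$ is not a lattice variable, so $|\varphi(\xi)|<1$ for $\xi\ne0$. Moreover, $m$ has mean $0$ and variance $1/(\gamma+1)$. These three facts imply that $|\varphi(\xi)|\le(1+\xi^2)^{-c}$ for some $c>0$ and all $\xi$.

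By \eqref{eq:Fourier}, the function $\Phi_\rho$ determines the law of the Dirichlet mean of $\rho$. So \eqref{eq:Def} can be iterated, and
\[
\Phi_{\lambda_n}(z)=\frac{e^{-i\pi\gamma/2}}{\Gamma(\gamma)}\int_0^\infty e^{iz\xi}\,\varphi(\xi/\sqrt n)^n\,\xi^{\gamma-1}d\xi.
\]
For $n\ge n_0$ we have $|\varphi(\xi/\sqrt n)|^n\le(1+\xi^2/n_0)^{-cn_0}$, and $n_0$ may be taken as large as we wish. By dominated convergence, $\Phi_{\lambda_n}\to\Phi_\infty$ uniformly on the closed half-plane, together with the first $r+1$ derivatives.

By \eqref{eq:Basic}, the limit $|\Phi_\infty(w+iy)|$ is nonincreasing in $y\ge0$. It is nonzero for large $y$, so $\Phi_\infty$ has no real zeros. It remains to apply Stieltjes inversion to $G_{\lambda_n}=-\Phi'_{\lambda_n}/(\gamma\Phi_{\lambda_n})$.
\end{proof}

\section{Support versus Interlacing}\label{Sec:Support}

We now determine where the density of $\rho$ is positive. The answer depends only on the relative position of the two sets
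\[
A=\supp\mu,\qquad C_w=w-\supp\nu.
\]
They are closed, and each has at least two points.

\subsection{Interlacing and separation}
We say that $A$ and $C_w$ \emph{interlace} if there are $a_1<a_2$ in $A$ such that $C_w$ has one point in $(a_1,a_2)$ and another one outside $[a_1,a_2]$. Equivalently,
\begin{equation}\label{eq:Link}
\prod_{i,j=1}^2(w-a_i-b_j)<0\qquad\text{for some } a_1,a_2\in\supp\mu,\quad b_1,b_2\in\supp\nu.
\end{equation}
In particular, the two sets play symmetric roles. We say that they are \emph{separated} if some open interval, possibly unbounded, contains one of them and does not meet the other.

Let $\cO$ be the set of all $w$ for which they interlace, and let $\cG$ be the set of all $w$ for which they are separated. Both sets are open. Separation means that one of $A$, $C_w$ does not meet the convex hull of the other. Therefore
\begin{equation}\label{eq:S}
\R\setminus\cG=S=(\supp\mu+\conv\supp\nu)\cap(\conv\supp\mu+\supp\nu).
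\end{equation}

\begin{lemma}\label{Lem:Sets}
We have $\cO\subset S$, and each point of $S\setminus\cO$ is an endpoint of a connected component of $\cO$. Consequently, $S$ is the closure of $\cO$, and $S\setminus\cO$ is countable.
\end{lemma}

\begin{proof}
If two sets interlace, then each of them meets the convex hull of the other. So $\cO\subset S$.

Let $w\in S\setminus\cO$. We claim that $A\cap C_w\ne\emptyset$. Suppose not. Since $w\in S$, some point of $A$ lies strictly between two points $c_1<c_2$ of $C_w$. As the sets do not interlace, $A\subset(c_1,c_2)$. Likewise, some point $c\in C_w$ lies strictly between two points $a_1<a_2$ of $A$. But $c_1\notin[a_1,a_2]$, so the sets do interlace. This contradiction proves the claim.

Thus $w=a_1+b_1$ with $a_1\in\supp\mu$ and $b_1\in\supp\nu$. Choose $a_2\ne a_1$ and $b_2\ne b_1$ in the respective supports, and consider the polynomial $\prod_{i,j}(x-a_i-b_j)$. If $a_2+b_2\ne w$, it has a simple root at $w$. If $a_2+b_2=w$, it equals $(x-w)^2\big((x-w)^2-(a_1-a_2)^2\big)$. In both cases it is negative on an open interval with endpoint $w$. This interval lies in $\cO$ by \eqref{eq:Link}.
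\end{proof}

\subsection{Vanishing and positivity}
The point $(m,\sigma)$ is the mean and the standard deviation of a probability measure on $A$. The point $(w-m',\sigma')$ plays the same role for $C_w$. The square of the distance between them is $d_-^2-y^2$.

\begin{proposition}\label{Prop:Gap}
We have $\rho(\cG)=0$.
\end{proposition}

\begin{proof}
The set $\cG$ is open, and it grows when the supports shrink. So by Lemma \ref{Lem:Trunc} we may assume that the supports are compact. For a compact set $K\subset\R$ let $H(K)$ be the set of all pairs formed by the mean and the standard deviation of a probability measure on $K$. It is a compact subset of the plane.

If $w\in\cG$, then some bounded interval $(c_1,c_2)$ contains one of $A$, $C_w$ and does not meet the other. The polynomial $(x-c_1)(x-c_2)$ is negative on the first set and nonnegative on the second. Its integral against a probability measure depends only on the mean and the standard deviation. Hence $H(A)\cap H(C_w)=\emptyset$.

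Let $w$ range over a compact interval in $\cG$. By compactness the distance between $H(A)$ and $H(C_w)$ is bounded below, so $d_-\asymp d_+\asymp1$ almost surely for $y\le1$. Since $|\Phi_\rho|$ is bounded below, \eqref{eq:Size} and \eqref{eq:Formula} give $\rho_y(w)\lesssim y$. Letting $y\to0$ proves the proposition.
\end{proof}

\begin{proposition}\label{Prop:Pos}
Let $w_0\in\cO$ and $\theta(w_0)<1$. Then the density of $\rho$ is bounded below by a positive constant almost everywhere in a neighborhood of $w_0$.
\end{proposition}

\begin{proof}
Choose $a_1<a_2$ and $b_1<b_2$ which satisfy \eqref{eq:Link} at $w_0$. Cut the line at a point strictly between $a_1$ and $a_2$, and apply (D3) to write $D=BD_1+(1-B)D_2$. Here $a_i$ lies in the support of the parameter of $D_i$. Let $m_i$ and $v_i$ be the mean and the variance of $D_i$. Then
\[
m=Bm_1+(1-B)m_2,\qquad \sigma^2=Bv_1+(1-B)v_2+B(1-B)(m_1-m_2)^2.
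\]
Decompose $D'$ in the same way, using $b_1$ and $b_2$. Collect the eight variables $m_i,v_i,m'_j,v'_j$ into a vector $\omega$. It is independent of $(B,B')$, and $(B,B')$ has a positive continuous density on $(0,1)^2$. Let $\omega_0$ be the point where $m_i=a_i$, $m'_j=b_j$ and $v_i=v'_j=0$. By Lemma \ref{Lem:Small}, the vector $\omega$ lies in any given neighborhood of $\omega_0$ with positive probability.

For fixed $\omega$ consider the map
\[
T_\omega(B,B')=(m+m',\ \sigma-\sigma')=(w_0,0)+(m,\sigma)-(w_0-m',\sigma').
\]
When $\omega=\omega_0$, the maps $B\mapsto(m,\sigma)$ and $B'\mapsto(w_0-m',\sigma')$ are regular parametrizations of the upper semicircles with diameters $[a_1,a_2]$ and $[w_0-b_2,w_0-b_1]$. By \eqref{eq:Link} the endpoints of these diameters alternate, so the semicircles cross transversally at a point above the real axis. Thus $T_{\omega_0}$ takes the value $(w_0,0)$ at a point of $(0,1)^2$ where its Jacobian does not vanish. Near that point and near $\omega_0$, the map is smooth in $(B,B',\omega)$.

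Apply the inverse function theorem with parameters. It gives a disc $\mathcal U$ centered at $(w_0,0)$, a compact set $K\subset(0,1)^2$ and a neighborhood $\Omega$ of $\omega_0$ with the following properties. For every $\omega\in\Omega$ the map $T_\omega$ has a smooth inverse branch $\mathcal U\to K$. The absolute value of its Jacobian is bounded below uniformly in $\omega$. Finally, on $K\times\Omega$ the sum $m+m'$ is bounded and $\sigma+\sigma'\asymp1$.

Restrict the probability measure to the event $\{(B,B')\in K,\ \omega\in\Omega\}$. By the change of variables formula, its image under $(m+m',\sigma-\sigma')$ dominates a positive multiple of Lebesgue measure on $\mathcal U$. On the same event $d_+\asymp1$ for $w$ near $w_0$ and $y\le1$. Theorem \ref{Th:Formula} and \eqref{eq:Size} therefore give
\[
|\Phi_\rho(w+iy)|^2\rho_y(w)\gtrsim\iint_{\mathcal U}\frac{y\,dp\,dq}{\big(y^2+(w-p)^2+q^2\big)^{3/2}}\gtrsim1
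\]
for $w$ near $w_0$ and small $y$. The factor $|\Phi_\rho|^2$ is bounded there by Theorem \ref{Th:Atoms}. Hence $\rho_y(w)\gtrsim1$, and it remains to let $y\to0$.
\end{proof}

\subsection{The Lebesgue decomposition}
We can now assemble the main result.

\begin{theorem}\label{Th:Main}
Let $\gamma>0$, and let $\mu$ and $\nu$ be probability measures with finite logarithmic moment, neither of which is a point mass. Then
\[
\mu\boxplus_\gamma\nu=\sum_{\mu(\{a\})+\nu(\{b\})>1}\big(\mu(\{a\})+\nu(\{b\})-1\big)\,\delta_{a+b}+f(w)\,dw,
\]
where the sum is finite. The density $f$ is positive almost everywhere on the set $S$ defined in \eqref{eq:S}, and it vanishes outside $S$. The support of $\mu\boxplus_\gamma\nu$ equals $S$. If $\theta(w)<1$ and $0\le s<\gamma(1-\theta(w))$, then $f$ is of class $W^{s,1}$ near $w$.
\end{theorem}

\begin{proof}
By Theorem \ref{Th:Sobolev}, the measure $\rho$ is absolutely continuous, with the stated smoothness, outside the finite set $\{\theta\ge1\}$. Its masses at the points of this set are given by Theorem \ref{Th:Atoms}. Two different pairs $(a,b)$ in the sum have different values of $a+b$, since otherwise the total mass of $\mu+\nu$ would exceed $2$. This proves the formula.

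By Proposition \ref{Prop:Gap}, the measure $\rho$ is carried by the closed set $S$. By Proposition \ref{Prop:Pos}, the density is positive almost everywhere on $\cO$. By Lemma \ref{Lem:Sets}, it is then positive almost everywhere on $S$, and $\supp\rho=S$.
\end{proof}

\begin{corollary}
For fixed $\mu$ and $\nu$ as above, the measures $\mu\boxplus_\gamma\nu$ with $0<\gamma<\infty$ are mutually absolutely continuous. If $\mu$ and $\nu$ have compact supports, then the common support of these measures is a finite union of intervals.
\end{corollary}

\begin{proof}
Neither the atoms nor $S$ depend on $\gamma$. The sum of a compact set and a compact interval of positive length is a finite union of intervals, and so is the intersection of two such sums.
\end{proof}

\noindent\textbf{Example.} Let $\mu$ be the law of $\sum_{n\ge1}3\xi_n4^{-n}$, where the $\xi_n$ are independent and uniform on $\{0,1\}$. Its support is a Cantor set with convex hull $[0,1]$. The classical convolution $\mu*\mu$ is singular continuous, because it has no atoms and is carried by $3^n$ intervals of length $2\cdot4^{-n}$ for every $n$. On the other hand, $\theta\equiv0$ and $S=[0,2]$. So for every $\gamma>0$, however small, $\mu\boxplus_\gamma\mu$ is equivalent to Lebesgue measure on $[0,2]$. Its density is of class $W^{s,1}$ for all $s<\gamma$, and it is continuous when $\gamma>1$.

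\end{document}
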